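\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\dt}{\mathrm{DT}}

\begin{document}

\title[Shelling Complexes of Directed Trees]
  {Shelling Complexes of Directed Trees by Adding Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Engstr\"om proved that the directed forests with a prescribed set of
  roots in any directed graph generate a shellable complex. We give a
  proof that needs no lemmas: split the forests at an arbitrary edge
  leaving the roots, and make its head a new root. The results on
  directed acyclic graphs follow at once.

  A second, independent argument replaces the induction by a formula.
  For suitable edge lengths, sorting the forests by the total distance
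  from the roots is a shelling, and its generating faces can be read
  off directly.
\end{abstract}

\maketitle

\section{Introduction}
  Kozlov \cite{K} introduced the complex $\dt(G)$ of directed forests
  in a directed graph $G$, and shelled it when some vertex has edges to
  all the others. Engstr\"om \cite[Theorem 2.9]{E} proved that for
  every $G$ and $R$, the subcomplex $\dt_R(G)$ generated by the forests
  with roots $R$ is shellable, and deduced that $\dt(G)$ is shellable
  when $G$ is acyclic. His is the only direct proof of the general
  theorem that we know of. Later work by Joji\'c \cite{J}, Singh
  \cite{S}, and Deshpande and Sawant \cite{DS} concerns $\dt(G)$ for
  special classes of graphs.

  Most of Engstr\"om's proof is spent on finding a \emph{nice} edge,
  which lies in some but not all maximal faces and can be exchanged
  into the others without closing a cycle. This search becomes
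  unnecessary if the roots are allowed to change during the induction.
\begin{center}
  \small
  \begin{tabular}{l|l|l}
  Step & In \cite{E} & Here\\
  \hline
  Induction & On maximal faces, $R$ fixed & On edges, $R$ varies\\
  Preparation & Partition the vertices by comparing & None\\
   & their paths in all maximal faces & \\
  Splitting edge & A nice edge, crossing the partition &
    Any edge leaving $R$\\
  No cycle arises & Crossing edges are shown to go one way &
    No edge enters a root
  \end{tabular}
\end{center}

  From \cite{E} we keep the plan of joining two shellings by an edge
  exchange. Exchanging in an edge from a source goes back to \cite{K}.
  Deleting and contracting an edge at the root is a standard device for
  arborescences; see \cite{BKL,KM} and, recently, \cite{Kn}. Closest to
  our subject is the theorem of Bj\"orner, Korte and Lov\'asz
  \cite{BKL} that the dual complex of a greedoid is shellable. We do
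  not use it, but explain the connection at the end of
  Section~\ref{sec:dt}.

  Section~\ref{sec:dt} contains the complete proof and the consequences
  for acyclic graphs. Section~\ref{sec:gen}, which is not needed for
  these, gives an explicit shelling and the homotopy type of
  $\dt_R(G)$.

\section{Complexes of directed trees}\label{sec:dt}
  Let $G$ be a finite directed graph, with loops and parallel edges
  allowed. We write $G-e$ for $G$ with the edge $e$ deleted.

\begin{definition}
  A \emph{directed forest} of $G$ is a set of edges that contains no
  directed cycle and no two edges with the same head. Its \emph{roots}
  are the vertices of $G$ that none of its edges enters. It is an
  \emph{$R$-forest} if its set of roots is $R$. The faces of $\dt(G)$
  are the directed forests, and $\dt_R(G)$ is the subcomplex generated
  by the $R$-forests.
\end{definition}

  An $R$-forest has exactly one edge into each vertex outside $R$. So
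  all $R$-forests have the same size, and they are the maximal faces of
  $\dt_R(G)$. Walking backwards from any of its edges shows that a
  nonempty $R$-forest has an edge from $R$ to $V(G)\setminus R$.

\begin{definition}
  A linear order of the maximal faces of a simplicial complex is a
  \emph{shelling} if, whenever $F$ precedes $H$,
\begin{itemize}
  \item[(S)] there are $h\in H\setminus F$ and a maximal face $H'$
  preceding $H$ with $H'\cap H=H\setminus\{h\}$.
\end{itemize}
  A complex that has a shelling is \emph{shellable}.
\end{definition}

  The condition is vacuous if there is one maximal face, or none.

\begin{theorem}[Engstr\"om]\label{theorem:main}
  For every $G$ and every $R\subseteq V(G)$, the complex $\dt_R(G)$ is
  shellable.
\end{theorem}
\begin{proof}
  We use induction on the number of edges of $G$, for all $R$ at once.
  If no edge leaves $R$, then no $R$-forest is nonempty and there is
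  nothing to prove. Otherwise take any edge $e=(r\rightarrow y)$ with
  $r\in R$ and $y\notin R$.

  The $R$-forests containing $e$ are exactly the sets $A\cup\{e\}$,
  where $A$ is an $(R\cup\{y\})$-forest of $G-e$: adding $e$ closes no
  cycle, since no edge of $A$ enters $r$. List these first, following a
  shelling of $\dt_{R\cup\{y\}}(G-e)$. Then list the $R$-forests not
  containing $e$, following a shelling of $\dt_R(G-e)$.

  Condition (S) holds within each list, so suppose that $e\in F$ and
  $e\notin H$. Let $h$ be the edge of $H$ into $y$. Then $h\notin F$,
  since $F$ enters $y$ by $e$. The set $H\setminus\{h\}$ is an
  $(R\cup\{y\})$-forest of $G-e$, so $H'=(H\setminus\{h\})\cup\{e\}$ is
  in the first list, and (S) holds.
\end{proof}

\begin{example}
  Write $ij$ for $(i\rightarrow j)$. Let $G$ have the edges
  $12,23,24,34,43$, and let $R=\{1\}$. The only edge leaving $R$ is
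  $12$. It lies in every maximal face, so it is not nice. For us this
  only means that the second list is empty, and we continue with the
  roots $\{1,2\}$. Splitting at $23$ and then at $24$ gives the
  shelling
  \[ \{12,23,24\},\quad \{12,23,34\},\quad \{12,24,43\}. \]
\end{example}

  Now let $G$ be acyclic, let $d^-(v)$ be the in-degree of $v$, and let
  $R$ consist of the vertices of in-degree zero. No set of edges
  contains a directed cycle, so a face of $\dt(G)$ is a free choice of
  at most one edge into each vertex outside $R$. In particular
  $\dt(G)=\dt_R(G)$.

\begin{corollary}[{\cite[Corollary 2.10 and Theorem 2.12]{E}}]
  \label{corollary:dag}
  Let $G$ be a directed acyclic graph, and $R$ its set of vertices of
  in-degree zero. Then $\dt(G)$ is shellable, and has the homotopy type
  of a wedge of $\prod_{v\notin R}(d^-(v)-1)$ spheres of dimension
  $\#V(G)-\#R-1$.
\end{corollary}
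\begin{proof}
  Shellability is Theorem~\ref{theorem:main}. If $G$ has no edges, then
  $\dt(G)=\{\emptyset\}=S^{-1}$. Otherwise, by the description above,
  $\dt(G)$ is the join over $v\notin R$ of discrete sets of $d^-(v)$
  points. A set of $d$ points is a wedge of $d-1$ copies of $S^0$. Its
  join with a complex $X$ consists of $d$ cones glued along $X$, and
  contracting one of them leaves a wedge of $d-1$ suspensions of $X$.
  Apply this to one factor at a time.
\end{proof}

  Here is the connection with \cite{BKL}. Once a nonempty set $R$ is
  merged into one vertex, the $R$-forests of a graph, if there are any,
  are the bases of a branching greedoid. Its dual complex is generated
  by their \emph{complements}. For $F$ preceding $H$, a shelling of
  that complex supplies an earlier forest $(H\setminus\{h\})\cup\{e\}$
  with $e\in F\setminus H$. The edges $e$ and $h$ must have the same
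  head, so $h\notin F$. Thus Theorem~\ref{theorem:main} can also be
  deduced from the greedoid theorem, whose proof then carries the work.

\section{Distances and generating faces}\label{sec:gen}
  The next argument uses the pivot step of the network simplex method
  for shortest paths, see \cite{AMO}. Shelling by the values of an
  objective function is in the spirit of Bruggesser and Mani \cite{BM}.

  Give the edges of $G$ the distinct lengths $\ell(e)=1,2,4,8,\ldots$
  in any order. For an $R$-forest $F$, let $d_F(v)$ be the length of
  the path in $F$ from a root to $v$, and put
  \[ \Phi(F)=\sum_{v\in V(G)} d_F(v). \]
  The binary expansion of $d_F(v)$ lists the edges of the path, so the
  function $d_F$ determines $F$.

\begin{definition}
  An edge $e=(x\rightarrow y)$ of $G$ is a \emph{shortcut} for an
  $R$-forest $H$ if $d_H(x)+\ell(e)<d_H(y)$.
\end{definition}

  In that case $y\notin R$, the edge $h$ of $H$ into $y$ is not $e$,
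  and $x$ is outside the subtree of $H$ rooted at $y$, because
  $d_H(x)<d_H(y)$. Exchanging $h$ for $e$ therefore gives an
  $R$-forest. The distances in that subtree decrease and the others are
  unchanged, so $\Phi$ decreases.

\begin{theorem}\label{theorem:explicit}
  Every order of the $R$-forests along which $\Phi$ is weakly
  increasing is a shelling of $\dt_R(G)$.
\end{theorem}
\begin{proof}
  Let $F$ precede $H$. Since $d_F\neq d_H$ and $\Phi(F)\leq\Phi(H)$,
  some vertex $y$ has $d_F(y)<d_H(y)$. Choose one with $d_F(y)$
  minimal. It is not a root, so $F$ has an edge $e=(x\rightarrow y)$.
  By minimality $d_H(x)\leq d_F(x)$, and hence
  \[ d_H(x)+\ell(e)\leq d_F(y)<d_H(y). \]
  So $e$ is a shortcut for $H$, and exchanging it in gives a forest
  $H'$ preceding $H$. The removed edge is not in $F$, since $F$ enters
  $y$ by $e$.
\end{proof}

  Call a maximal face $H$ of a shelled complex \emph{generating} if,
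  for every $h\in H$, an earlier maximal face contains
  $H\setminus\{h\}$. By \cite[Theorem 4.1]{BW}, the complex is homotopy
  equivalent to a wedge with one sphere $S^{\dim H}$ for each
  generating face $H$.

\begin{corollary}\label{corollary:gen}
  Suppose that $G$ has an $R$-forest. The generating faces of the
  shelling in Theorem~\ref{theorem:explicit} are the $R$-forests that
  have a shortcut into every vertex outside $R$. If there are $N$ of
  them, then $\dt_R(G)$ is homotopy equivalent to a wedge of $N$
  spheres of dimension $\#V(G)-\#R-1$.
\end{corollary}
\begin{proof}
  Let $h$ be the edge of $H$ into $y$. We have seen that a shortcut
  into $y$ gives an earlier forest containing $H\setminus\{h\}$.
  Conversely, any such forest is $H'=(H\setminus\{h\})\cup\{e\}$, where
  $e=(x\rightarrow y)$ and $x$ is outside the subtree of $H$ rooted at
  $y$. The function $d_{H'}-d_H$ equals $c=d_H(x)+\ell(e)-d_H(y)$ on
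  this subtree and vanishes elsewhere. Here $c\neq 0$ since $H'\neq H$,
  and $c\leq 0$ since $\Phi(H')\leq\Phi(H)$. So $e$ is a shortcut.
\end{proof}

\begin{example}
  Let $R=\{1,2\}$, and let $G$ have the edges $13,14,23,24,34,43$, in
  order of increasing length. Of the eight $R$-forests, those with
  shortcuts into both $3$ and $4$ are $\{23,24\}$, $\{23,34\}$ and
  $\{24,43\}$. Indeed, $\dt_R(G)$ is $K_{3,3}$ minus an edge, which is
  homotopy equivalent to a wedge of three circles.
\end{example}

\section{An open question}
\begin{question}
  The $R$-forests are counted by a determinant, and in the setting of
  Corollary~\ref{corollary:dag} the spheres are counted by a product.
  Can the number $N$ in Corollary~\ref{corollary:gen} be computed in
  polynomial time for arbitrary $G$ and $R$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AMO}
  R.~K. Ahuja, T.~L. Magnanti and J.~B. Orlin,
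  \emph{Network Flows: Theory, Algorithms, and Applications},
  Prentice Hall, 1993.

\bibitem{BKL}
  A. Bj\"orner, B. Korte and L. Lov\'asz,
  \emph{Homotopy properties of greedoids},
  Adv. in Appl. Math. \textbf{6} (1985), 447--494.

\bibitem{BW}
  A. Bj\"orner and M.~L. Wachs,
  \emph{Shellable nonpure complexes and posets. I},
  Trans. Amer. Math. Soc. \textbf{348} (1996), 1299--1327.

\bibitem{BM}
  H. Bruggesser and P. Mani,
  \emph{Shellable decompositions of cells and spheres},
  Math. Scand. \textbf{29} (1971), 197--205.

\bibitem{DS}
  P. Deshpande and R. Sawant,
  \emph{Vertex decomposable complexes of directed forests, conflict
  graphs and chordality}, arXiv:2602.14936.

\bibitem{E}
  A. Engstr\"om,
  \emph{Complexes of directed trees and independence complexes},
  Discrete Math. \textbf{309} (2009), 3299--3309.
  Statement numbers refer to arXiv:math/0508148.

\bibitem{J}
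  D. Joji\'c,
  \emph{Shellability of complexes of directed trees}, arXiv:1109.4475.

\bibitem{KM}
  T. K\'alm\'an and H. Murakami,
  \emph{Root polytopes, parking functions, and the HOMFLY polynomial},
  arXiv:1305.4925.

\bibitem{Kn}
  \emph{Knuth's arborescence problem: listing trees one arc change at a
  time}, preprint, arXiv:2612.28753.

\bibitem{K}
  D.~N. Kozlov,
  \emph{Complexes of directed trees},
  J. Combin. Theory Ser. A \textbf{88} (1999), 112--122.

\bibitem{S}
  A. Singh,
  \emph{Vertex decomposability of complexes associated to forests},
  arXiv:2101.05534.

\end{thebibliography}

\end{document}
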